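# A short spectral proof of the sequence space representation of Beurling–Björck spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debrouwere and Neyt proved that a Beurling–Björck space containing a pair of dual Gabor windows is isomorphic to an explicit power series space, or to the dual of one. We give an elementary proof which needs only that the space is nonzero. The isomorphism is the expansion in eigenfunctions of one positive compact operator. Neither Gabor frames nor the structure theory of Fréchet spaces is used.

## 1. The theorem

We treat the Beurling and Roumieu cases together. Where they differ, the Roumieu version is introduced by "resp.". We write $\mathbb N=\{0,1,\dots\}$ and $\hat f(\xi)=\int f(t)e^{-2\pi i\xi t}\,dt$.

A *weight* is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ such that, as $t\to\infty$,
$$\omega(2t)=O(\omega(t)),\qquad \log t=O(\omega(t))\quad\big(\text{resp. }\log t=o(\omega(t))\big).$$
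Fix weights $\omega,\eta$ and extend them evenly to $\mathbb R$. The *Beurling–Björck space* $E=\mathcal S^{(\omega)}_{(\eta)}$ (resp. $E=\mathcal S^{\{\omega\}}_{\{\eta\}}$) consists of the $f\in L^1(\mathbb R)$ with
$$\sup|f|e^{r\eta}+\sup|\hat f|e^{r\omega}<\infty\qquad\text{for all (resp. some) }r>0.$$
With the projective (resp. inductive) limit topology, it is a Fréchet space (resp. an (LB)-space).

An *exponent sequence* is a nondecreasing sequence $a=(a_n)_{n\in\mathbb N}$ of nonnegative numbers tending to infinity. Let $X(a)$ be the space of sequences $c$ with
$$\sup_n|c_n|e^{ra_n}<\infty\qquad\text{for all (resp. some) }r>0,$$
topologized in the same way. In the Beurling case, $X(a)$ is the power series space $\Lambda_\infty(a)$. In the Roumieu case all our sequences will satisfy $\log n=o(a_n)$, and then $X(a)$ is the strong dual $\Lambda_0'(a)$ of the finite type power series space [MV, Chapters 27–29]. We write $a\asymp b$ if $a_n=O(b_n)$ and $b_n=O(a_n)$. This implies $X(a)=X(b)$.

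Let $\omega^{-1}(s)$ be the length of $\{t\ge0:\omega(t)\le s\}$, and likewise for $\eta$. Put
$$\alpha_n=\min\{s\ge0:\ \omega^{-1}(s)\,\eta^{-1}(s)\ge n\},$$
that is, $\alpha_n=(\omega^{-1}\eta^{-1})^{-1}(n)$. Let $\gamma$ be the nondecreasing rearrangement of $(\omega(k)+\eta(l))_{(k,l)\in\mathbb N^2}$. The doubly indexed spaces $\Lambda_\theta(\omega(k),\eta(l))$, $\theta\in\{0,\infty\}$, are the spaces $\Lambda_\theta(\gamma)$ with their coordinates renumbered.

**Theorem.** *Suppose that $E\ne\{0\}$. There is an orthonormal basis $(e_n)_{n\in\mathbb N}$ of $L^2(\mathbb R)$ such that $f\mapsto(\langle f,e_n\rangle)_n$ is a topological isomorphism of $E$ onto $X(\alpha)=X(\gamma)$. Thus, in the respective cases,*
$$\mathcal S^{(\omega)}_{(\eta)}\cong\Lambda_\infty(\omega(k),\eta(l))\cong\Lambda_\infty(\alpha),\qquad
\mathcal S^{\{\omega\}}_{\{\eta\}}\cong\Lambda'_0(\omega(k),\eta(l))\cong\Lambda'_0(\alpha).$$

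### Previous results

The weights $\omega(t)=t^{1/\mu}$ and $\eta(t)=t^{1/\tau}$ give the Gelfand–Shilov spaces $\Sigma^\mu_\tau$ (resp. $\mathcal S^\mu_\tau$). Their representation is due to Langenbruch [L1] for $\mu=\tau$, and follows from Cappiello, Gramchev, Pilipović and Rodino [CGPR] for rational $\mu/\tau$. The case $\mu=1$ is due to Langenbruch [L2] and Debrouwere [De].

The most general previous result I know is the main theorem of Debrouwere and Neyt [DN, Theorem 5.1]. It gives the displayed isomorphisms when $E$ is *Gabor accessible*, meaning that $E$ contains a pair of dual Gabor frame windows. Their Theorem 1.1 is the Gelfand–Shilov case with $\mu,\tau>1/2$ (resp. $\mu,\tau\ge1/2$). Their proof rests on three substantial results:

- The Wexler–Raz relations, together with mapping properties of Gabor operators, show that $E$ and the sequence space are each complemented in the other.
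- Vogt's decomposition theorem for stable nuclear power series spaces [V] then gives a non-constructive isomorphism.
- Janssen's construction of a dual window of the Gaussian in $\mathcal S^{1/2}_{1/2}$ [J] verifies the hypothesis for Theorem 1.1.

### What is new

The proof below uses none of these results, and no lemma of [DN]. Its tools are Plancherel's theorem, the spectral theorem for compact operators and the closed graph theorem. Its core is a pair of Chebyshev inequalities (Lemma 2), which yields both the isomorphism and the exponent sequence.

The statement is also stronger. A Gabor accessible space is nonzero, so the Theorem contains [DN, Theorem 5.1]. Whether every nonzero $E$ is Gabor accessible is left open in [DN, Remark 4.3], and the representation no longer depends on the answer. In addition, the isomorphism is now an orthonormal expansion.

Several ingredients are classical. Finding a basis by diagonalizing one Hilbert norm against another is the method of Mityagin and Henkin [MH]; see Dubinsky and Vogt [DV] for infinite type. Our operator is a localization operator in the sense of Daubechies [Da]. Lemma 1 is known [GZ, DNV], and we include its proof. The double counting in Lemma 3 is in the spirit of Ramanathan and Steger [RS].

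## 2. Proof of the Theorem

### Conventions

Adding $1$ to both weights changes none of the spaces, so assume $\omega,\eta\ge1$. Put
$$w(z)=\max\{\eta(x),\omega(\xi)\},\qquad z=(x,\xi)\in\mathbb R^2.$$
The doubling condition gives $K\ge1$ such that
$$v(z+u)\le K\max\{v(z),v(u)\}\qquad\text{for }v=\omega,\ \eta,\ w.\tag{1}$$

Call $\delta:[0,\infty)\to[0,\infty)$ *rapid* if it is nonincreasing and $\delta(s)=O(e^{-rs})$ for all (resp. some) $r>0$. Sums, positive multiples, square roots and dilates $\delta(cs)$ of rapid functions are rapid.

If $\delta$ is rapid, then $\delta(\eta(t))$ and $\delta(\omega(t))$ are $O(t^{-2})$, hence integrable on $\mathbb R$. Also $\delta(w)$ is integrable on $\mathbb R^2$, because
$$\delta(w(x,\xi))\le\sqrt{\delta(\eta(x))}\,\sqrt{\delta(\omega(\xi))}.\tag{2}$$

A sequence $c$ lies in $X(a)$ if and only if $|c_n|\le\delta(a_n)$ for some rapid $\delta$: take $\delta(s)=\sup_{a_n\ge s}|c_n|$. Likewise, $f\in E$ if and only if $|f|\le\delta(\eta)$ and $|\hat f|\le\delta(\omega)$ for some rapid $\delta$.

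### Step 1. Passing to phase space

Fix any $g\in E$ with $\|g\|_2=1$. For $z=(x,\xi)$ and $f\in L^2(\mathbb R)$ put
$$g_z(t)=e^{2\pi i\xi t}g(t-x),\qquad Vf(z)=\langle f,g_z\rangle.$$
Then $|g_z(t)|=|g(t-x)|$, $|\widehat{g_z}(t)|=|\hat g(t-\xi)|$ and $|Vg_z(u)|=|Vg(u-z)|$.

By Plancherel, $\int|Vf(x,\xi)|^2d\xi=\int|f(t)|^2|g(t-x)|^2dt$. Integrating in $x$ shows that $V:L^2(\mathbb R)\to L^2(\mathbb R^2)$ is an isometry.

**Lemma 1.** *A function $f\in L^2(\mathbb R)$ lies in $E$ if and only if $|Vf|\le\delta(w)$ for some rapid $\delta$.*

*Proof.* By (1), one of $\eta(t)$ and $\eta(x-t)$ is at least $\eta(x)/K$. So for rapid $\delta$,
$$\delta(\eta)*\delta(\eta)\le2\|\delta(\eta)\|_1\,\delta(\eta/K),\tag{3}$$
and the same holds for $\omega$.

If $f\in E$, apply (3) to the two bounds
$$|Vf(x,\xi)|\le\int|f(t)||g(t-x)|\,dt,\qquad |Vf(x,\xi)|\le\int|\hat f(t)||\hat g(t-\xi)|\,dt.$$
We get $|Vf(x,\xi)|\le\min\{\delta(\eta(x)),\delta(\omega(\xi))\}=\delta(w(x,\xi))$ for some rapid $\delta$.

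Conversely, let $|Vf|\le\delta(w)$. Then $f=V^*Vf=\int Vf(z)g_z\,dz$, and so $\hat f=\int Vf(z)\widehat{g_z}\,dz$. By (2),
$$|f|\le C\sqrt{\delta(\eta)}*|g|,\qquad|\hat f|\le C\sqrt{\delta(\omega)}*|\hat g|.$$
Now (3) gives $f\in E$. ∎

### Step 2. The basis

For $r\ge0$ let $M_r=\int|Vg|^2e^{rw}\,dz\in[1,\infty]$. Then $M_0=1$, and Lemma 1 shows that $M_r<\infty$ for all (resp. some) $r>0$. Hence
$$m(s)=\inf_{r\ge0}M_r\,e^{r^2-rs}$$
is a rapid function of $s\ge0$. We have $e^{-s^2/4}\le m(s)\le1$ for all real $s$, so the concave function $\log m$ is finite and continuous. Thus $m$ maps $[0,\infty)$ onto $(0,1]$. Moreover,
$$\int_{w\ge s}|Vg|^2\,dz\le m(s),\qquad m(2s)\le m(s)^2.\tag{4}$$
The first inequality is Chebyshev's, and the second holds because $M_re^{r^2}\ge1$.

Define $T=V^*m(w)V$ on $L^2(\mathbb R)$, so that
$$\langle Tf,f\rangle=\int m(w(z))\,|\langle f,g_z\rangle|^2\,dz.$$
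Then $0\le T\le I$ and $T$ is injective. By Parseval's identity its trace is $\int m(w)\,dz<\infty$, so $T$ is compact.

Let $(e_n)_{n\in\mathbb N}$ be an orthonormal basis of eigenvectors, ordered by decreasing eigenvalue. The eigenvalues lie in $(0,1]$ and tend to $0$, so there is an exponent sequence $\beta$ with
$$Te_n=m(\beta_n)\,e_n.$$
Put $p_n(z)=|Ve_n(z)|^2=|\langle e_n,g_z\rangle|^2$. Since $V$ is an isometry and $\|g_z\|_2=1$,
$$\int p_n(z)\,dz=1,\qquad\sum_np_n(z)=1.\tag{5}$$
The next lemma says that this doubly stochastic kernel is concentrated where $\beta_n$ and $w(z)$ are comparable.

**Lemma 2.** *For all $n\in\mathbb N$ and $z\in\mathbb R^2$,*
$$\int_{w\le s}p_n(u)\,du\le m(s)\qquad\text{if }s=\beta_n/2,\tag{6}$$
$$\sum_{j:\,\beta_j\le s}p_j(z)\le2m(s)\qquad\text{if }s=w(z)/(2K).\tag{7}$$

*Proof.* For (6), test $T$ on $e_n$:
$$m(s)\int_{w\le s}p_n(u)\,du\le\langle Te_n,e_n\rangle=m(2s)\le m(s)^2.$$
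For (7), test $T$ on $g_z$. By (1), every $u$ satisfies $w(u)\ge2s$ or $w(u-z)\ge2s$. Each of these two regions contributes at most $m(2s)$ to the integral below, the first because $\|Vg\|_2=1$ and the second by (4). Hence
$$m(s)\sum_{\beta_j\le s}p_j(z)\le\langle Tg_z,g_z\rangle=\int m(w(u))\,|Vg(u-z)|^2\,du\le2m(2s)\le2m(s)^2.$$
In both cases, divide by $m(s)$. ∎

### Step 3. Counting eigenvalues

**Lemma 3.** *We have $\log n=O(\beta_n)$ (resp. $\log n=o(\beta_n)$), so that $\sum_n\delta(\beta_n)<\infty$ for every rapid $\delta$. Moreover, $\beta\asymp\alpha\asymp\gamma$.*

*Proof.* Write $N_a(s)=\#\{n:a_n\le s\}$. Let $A(s)=4\omega^{-1}(s)\eta^{-1}(s)$ be the area of the rectangle $\{w\le s\}$. Using (5) where $w\le2Ks$ and (7) elsewhere, we get
$$N_\beta(s)=\int\sum_{\beta_n\le s}p_n(z)\,dz\le A(2Ks)+2\int m\Big(\frac{w}{2K}\Big)dz=A(2Ks)+C.$$
The growth condition on the weights gives $\log A(s)=O(s)$ (resp. $o(s)$). Since $n<N_\beta(\beta_n)$, the first assertion follows.

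Next, using (5) when $\beta_n\le2s$ and (6) otherwise,
$$A(s)=\sum_n\int_{w\le s}p_n(z)\,dz\le N_\beta(2s)+\sum_nm(\beta_n/2)=N_\beta(2s)+C'.$$
Directly from the definitions, for large $s$,
$$N_\alpha(s)=\lfloor A(s)/4\rfloor+1,\qquad A(s/2)/4\le N_\gamma(s)\le A(s).$$

By (1), $w(2z)\le Kw(z)$, so $A(Ks)\ge4A(s)$. As $A(s)\to\infty$, the additive and multiplicative constants above can be absorbed by dilating $s$. So there is $L\ge1$ such that, for large $s$,
$$A(s/L)\le N_a(s)\le A(Ls)\qquad\text{for }a=\alpha,\beta,\gamma.$$
If $a,b$ are any two of these sequences and $n$ is large, then $N_b(L^2a_n)\ge N_a(a_n)\ge n+1$. This means $b_n\le L^2a_n$. ∎

### Step 4. The isomorphism

Let $f\in L^2(\mathbb R)$ and $c_n=\langle f,e_n\rangle$. Then
$$c_n=\int Vf(z)\,\overline{Ve_n(z)}\,dz,\qquad Vf(z)=\sum_nc_n\,Ve_n(z).$$

Suppose that $f\in E$. By Lemma 1, $|Vf|\le\delta(w)$ with $\delta$ rapid. Put $s=\beta_n/2$ and split the integral into $w\le s$ and $w>s$. Cauchy–Schwarz, (5) and (6) give
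$$|c_n|\le\|f\|_2\sqrt{m(s)}+\Big(\delta(s)\int\delta(w)\,dz\Big)^{1/2}.$$
This is a rapid function of $\beta_n$, so $c\in X(\beta)$.

Conversely, suppose that $|c_n|\le\delta(\beta_n)$ with $\delta$ rapid. Put $s=w(z)/(2K)$ and split the sum into $\beta_n\le s$ and $\beta_n>s$. Cauchy–Schwarz, (5) and (7) give
$$|Vf(z)|\le\|f\|_2\sqrt{2m(s)}+\Big(\delta(s)\sum_n\delta(\beta_n)\Big)^{1/2}.$$
By Lemma 3 this is a rapid function of $w(z)$, so $f\in E$ by Lemma 1.

The inclusions $E\subset L^2$ and $X(\beta)\subset\ell^2$ hold and are continuous, by the logarithmic lower bounds on $\eta$ and $\beta$. We have therefore shown that the unitary map $f\mapsto(\langle f,e_n\rangle)_n$ restricts to a bijection $E\to X(\beta)$ with closed graph.

A linear map with closed graph between two Fréchet spaces, or between two (LB)-spaces, is continuous [MV, Chapter 24]. So this bijection and its inverse are continuous. Finally, $X(\beta)=X(\alpha)=X(\gamma)$ by Lemma 3. This proves the Theorem. ∎

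## 3. Consequences and scope

The unit vectors form a Schauder basis of $X(\alpha)$. Hence the functions $e_n$ lie in $E$ and form a Schauder basis of $E$.

**Corollary.** *If $\mu,\tau>0$ and $\mu+\tau>1$, then*
$$\Sigma^\mu_\tau\cong\Lambda_\infty(k^{1/\mu},l^{1/\tau})\cong\Lambda_\infty(n^{1/(\mu+\tau)}).$$
*If $\mu,\tau>0$ and $\mu+\tau\ge1$, then*
$$\mathcal S^\mu_\tau\cong\Lambda'_0(k^{1/\mu},l^{1/\tau})\cong\Lambda'_0(n^{1/(\mu+\tau)}).$$

*Proof.* By their standard Fourier description (see [CCK]), these are the spaces $E$ for $\omega(t)=t^{1/\mu}$ and $\eta(t)=t^{1/\tau}$. Here $\alpha_n=n^{1/(\mu+\tau)}$.

If $\mu,\tau>1/2$ (resp. $\mu,\tau\ge1/2$), then $E$ contains $e^{-\pi t^2}$, so the Theorem applies. This already gives [DN, Theorem 1.1]. For the remaining parameters, use the classical fact that $E\ne\{0\}$ exactly when $\mu+\tau>1$ (resp. $\mu+\tau\ge1$); see [GS, Chapter IV, §8]. ∎

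The cases with $\min(\mu,\tau)<1/2$, $\max(\mu,\tau)<1$ and $\mu/\tau$ irrational are not settled by the earlier results cited in Section 1.

Our basis depends on the weights. A separate result of [DN], their Theorem 1.2 (deduced from their Theorem 5.4), uses a Wilson basis to represent the spaces with $\mu,\tau>1$ (resp. $\mu,\tau\ge1$) by one common map. That result is neither used nor reproved here.

## References

[CGPR] M. Cappiello, T. Gramchev, S. Pilipović, L. Rodino, *Anisotropic Shubin operators and eigenfunction expansions in Gelfand–Shilov spaces*, J. Anal. Math. 138 (2019); arXiv:1609.06214.

[CCK] J. Chung, S.-Y. Chung, D. Kim, *Characterizations of the Gelfand–Shilov spaces via Fourier transforms*, Proc. Amer. Math. Soc. 124 (1996), 2101–2108.

[Da] I. Daubechies, *Time-frequency localization operators: a geometric phase space approach*, IEEE Trans. Inform. Theory 34 (1988), 605–612.

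[De] A. Debrouwere, *Sequence space representations for spaces of entire functions with rapid decay on strips*, arXiv:2003.02364.

[DN] A. Debrouwere, L. Neyt, *Sequence space representations of Beurling–Björck spaces via Gabor frames and Wilson bases*, arXiv:2508.05565.

[DNV] A. Debrouwere, L. Neyt, J. Vindas, *Characterization of nuclearity for Beurling–Björck spaces*, Proc. Amer. Math. Soc. 148 (2020); arXiv:1908.10886.

[DV] E. Dubinsky, D. Vogt, *Complemented subspaces in tame power series spaces*, Studia Math. 93 (1989), 71–85.

[GS] I. M. Gelfand, G. E. Shilov, *Generalized Functions*, Vol. 2, Academic Press, 1968.

[GZ] K. Gröchenig, G. Zimmermann, *Spaces of test functions via the STFT*, J. Funct. Spaces Appl. 2 (2004), 25–53.

[J] A. J. E. M. Janssen, *Signal analytic proofs of two basic results on lattice expansions*, Appl. Comput. Harmon. Anal. 1 (1994), 350–354.

[L1] M. Langenbruch, *Hermite functions and weighted spaces of generalized functions*, Manuscripta Math. 119 (2006), 269–285.

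[L2] M. Langenbruch, *Bases in spaces of analytic germs*, Ann. Polon. Math. 106 (2012); and *On the diametral dimension of weighted spaces of analytic germs*, Studia Math. 233 (2016).

[MV] R. Meise, D. Vogt, *Introduction to Functional Analysis*, Clarendon Press, 1997.

[MH] B. S. Mityagin, G. M. Henkin, *Linear problems of complex analysis*, Russian Math. Surveys 26:4 (1971), 99–164.

[RS] J. Ramanathan, T. Steger, *Incompleteness of sparse coherent states*, Appl. Comput. Harmon. Anal. 2 (1995), 148–153.

[V] D. Vogt, *Ein Isomorphiesatz für Potenzreihenräume*, Arch. Math. 38 (1982), 540–548.
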